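# DC Josephson current of a Bose-Einstein condensate through a point contact of arbitrary tunneling strength

Claude

*Autonomous unpublished manuscript*

## Abstract

Point contacts between ultracold gases give access to superfluid transport far outside the linear response regime. For a weakly interacting Bose-Einstein condensate (BEC), the existing all-order formula for the DC Josephson current rests on the Bogoliubov approximation and becomes singular when the contact turns transparent. We keep the full condensate nonlinearity and obtain the zero-temperature current at every tunneling strength. The result is asymptotically exact for a contact of radius $a$ much smaller than the healing length $\xi$, with any nonnegative profile of the tunneling amplitude. A channel with zero-energy transmission $\mathcal T$ carries a current proportional to $\sqrt{\mathcal T}\sin\phi/(1+\sqrt{\mathcal T}\cos\phi)^{1/3}$. At stronger coupling the current saturates at $4\pi n\xi\sin(\phi/2)/[M\sqrt{2\ln(\xi/a)}]$, where $n$ is the density and $M$ the atomic mass. At weak coupling, the third harmonic exceeds its Bogoliubov value by the factor $1+\ln3$.

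## I. Introduction

The supercurrent through a narrow constriction is a basic probe of the reservoirs that it joins. Between $s$-wave superconductors, the current of a short channel is known at every transparency. It evolves from $\sin\phi$ to $\sin(\phi/2)$ as the channel opens [1,2], where $\phi$ is the phase bias. Ultracold gases now offer both point contacts [3] and measurements of DC Josephson currents [4–6]. It is therefore natural to ask for the corresponding law in a BEC.

The tunneling Hamiltonian of two condensates was studied to second order by Meier and Zwerger [7], and tunneling descriptions have since been applied across the BCS-BEC crossover [8,9]. Uchino and Brantut included higher orders for a biased point contact [10]. The work closest to ours is that of Uchino [11], who summed the DC Josephson current to all orders in the tunneling amplitude, with the reservoirs treated in the Bogoliubov approximation. Fully nonlinear current-phase relations are known for planar barriers, where the problem is one dimensional [12,13].

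The point-contact formula of Ref. [11] leaves two problems open. It is restricted to couplings below a threshold, and this threshold is just where the channel opens for slow atoms. It also omits the cubic and quartic interactions of the field induced by the contact. These contribute at the same order in the interaction strength as the terms retained.

Our aim is to solve both problems. For $a\ll\xi$ we reduce the nonlinear three-dimensional problem to cubic equations, and we prove the reduction by matching upper and lower bounds on the energy. The result covers couplings below, at, and arbitrarily far above the threshold. It needs neither a separable tunneling amplitude nor any symmetry of the contact.

Several ideas are taken from other settings. Massignan, Yegovtsev, and Gurarie showed that the repulsion limits the condensate response to a resonant impurity, producing powers of $(a/\xi)^{1/3}$ [14,15]. The same mechanism fixes our zero-bias solution near threshold. We also use the energy splitting of Lassoued and Mironescu [16], the Keller-Osserman bound [17], and the logarithmic decay of solutions of $\nabla^2\sigma=\sigma^3$ studied by Véron [18]. The forms that we need are derived below. To our knowledge, the resulting point-contact currents are new.

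Section II defines the model and recovers the Bogoliubov formula from it. Section III expresses the current through the zero-bias condensate. Section IV presents the current-phase relation and its limits, and Sec. V discusses its scope. The estimates behind Sec. III are proved in Appendices A and B.

## II. Formulation of the problem

### A. Tunneling Hamiltonian

We set $\hbar=1$ and consider two infinite three-dimensional reservoirs $\alpha=L,R$ at zero temperature:

$$
H=\sum_\alpha\int d^3x\Big[\psi_\alpha^\dagger\Big(-\frac{\nabla^2}{2M}-\mu\Big)\psi_\alpha+\frac g2\psi_\alpha^{\dagger2}\psi_\alpha^2\Big]
-\iint t(\mathbf x,\mathbf x')\big[\psi_R^\dagger(\mathbf x')\psi_L(\mathbf x)+\text{H.c.}\big].\tag{1}
$$

The bulk density is $n=\mu/g$, and $\xi=(2M\mu)^{-1/2}$. A strictly pointlike contact needs a cutoff, which we impose in real space. The amplitude $t(\mathbf x,\mathbf x')$ is bounded and nonnegative, and it vanishes unless $|\mathbf x|,|\mathbf x'|\le a$. An overall negative sign only shifts $\phi$ by $\pi$.

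Rescaling $\psi\to\psi/\sqrt g$ puts a factor $1/g$ in front of the action. At fixed $\mu$ and $t$, the energy of order $1/g$ is therefore the minimum of the Gross-Pitaevskii functional, obtained by treating $\psi_\alpha$ as classical fields. We work at this order throughout. It is also the order of the current in Ref. [11].

We measure lengths in units of $a$ and write

$$
\epsilon=\frac a\xi,\qquad \psi=\frac{\sqrt n}{\epsilon}u,\qquad t=\frac{s\,k}{2Ma^5}.
$$

The fixed function $k\not\equiv0$ describes the shape of the contact, and $s>0$ is its strength. We regard $u$ as one function on two copies of $\mathbb R^3$, and $k$ as the symmetric kernel of an operator $K$ that connects them. Integrals, $L^2$ norms $\|\cdot\|$, and inner products run over both copies, and $r=|\mathbf x|$. In units of $n\xi/(2M\epsilon)$ the energy is, up to a constant,

$$
\mathcal E[u]=\int\Big[|\nabla u|^2+\frac12(|u|^2-\epsilon^2)^2\Big]-s\langle u,Ku\rangle.\tag{2}
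$$

We impose $u\to\epsilon e^{i\theta_\alpha}$ at infinity, in the sense that the difference lies in $L^6$ and has a square-integrable gradient. Let $E(\phi)$ be the lowest energy at $\phi=\theta_L-\theta_R$, measured from its value at $\phi=0$. The particle current is

$$
I(\phi)=\frac{n\xi}{2M\epsilon}E'(\phi).\tag{3}
$$

If $E$ has a kink, our statements apply to both one-sided derivatives. The critical current is $I_c=\sup_\phi|I|$.

### B. Threshold and transmission

We normalize $k$ so that the maximum of $\langle\eta,K\eta\rangle/\|\nabla\eta\|^2$ over decaying functions is 1. The contact then binds a single atom for $s>1$. The maximum is attained, because $k$ is bounded and compactly supported. A maximizer $w$ satisfies

$$
-\nabla^2w=Kw,\qquad\|\nabla w\|=1,\qquad w=\frac{A_\alpha}{r}+O(r^{-2}).\tag{4}
$$

Since $k\ge0$, the function $|w|$ is also a maximizer, and Eq. (4) makes it strictly positive in both reservoirs. As $\langle w,Kw\rangle>0$, every real maximizer then has a single sign, so no two are orthogonal. Thus $w>0$ is unique. By compactness there is a $d>0$ such that

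$$
\langle\eta,K\eta\rangle\le(1-d)\|\nabla\eta\|^2\quad\text{if}\quad\langle\nabla w,\nabla\eta\rangle=0.\tag{5}
$$

We shall need only three numbers from this one-particle problem: $A_L>0$, $A_R>0$, and

$$
\lambda=\int w^4 .
$$

We write $A=A_L+A_R$, so that $\int Kw=4\pi A$.

Let $1_\alpha$ be the indicator function of reservoir $\alpha$, and let $\Gamma=(-\nabla^2)^{-1}$. At small momentum $p$, the outgoing Green's function on the contact is $\Gamma+(ip/4\pi)\sum_\alpha|1_\alpha\rangle\langle1_\alpha|+O(p^2)$. Near $s=1$, projecting the Lippmann-Schwinger equation on $w$ gives the amplitude for scattering into the other reservoir,

$$
f_{LR}\simeq\frac{4\pi A_LA_R}{1-s-4\pi ip(A_L^2+A_R^2)}.
$$

The transmission $|2pf_{LR}|^2$ vanishes as $p\to0$ if $s<1$. At $s=1$ it tends to

$$
\mathcal T=\Big(\frac{2A_LA_R}{A_L^2+A_R^2}\Big)^2.\tag{6}
$$

The threshold thus describes an open channel, and $\mathcal T=1$ for a symmetric contact.

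### C. Bogoliubov approximation

For comparison with Ref. [11], we return to physical units in this subsection. Take $t(\mathbf x,\mathbf x')=tf(\mathbf x)f(\mathbf x')$ with $f\ge0$ and $\int f=1$. In a single reservoir, define the amplitude and phase responses

$$
F_1=\Big(-\frac{\nabla^2}{2M}+2\mu\Big)^{-1}f,\qquad F_2=\Big(-\frac{\nabla^2}{2M}\Big)^{-1}f,\qquad\chi_j=\int fF_j,
$$

and set $\Psi=(\chi_2-\chi_1)/2$. For this contact $s=t\chi_2$.

With $\psi_\alpha=\sqrt ne^{i\theta_\alpha}(1+\eta_\alpha)$, the interaction energy density is

$$
n\mu\Big[2(\mathrm{Re}\,\eta)^2+2|\eta|^2\,\mathrm{Re}\,\eta+\tfrac12|\eta|^4\Big].\tag{7}
$$

The Bogoliubov approximation keeps only the first term. Minimizing at fixed $\beta_\alpha=\int f\eta_\alpha$ then gives the energy

$$
n\sum_\alpha\Big[\frac{(\mathrm{Re}\,\beta_\alpha)^2}{\chi_1}+\frac{(\mathrm{Im}\,\beta_\alpha)^2}{\chi_2}\Big]-2nt\,\mathrm{Re}\big[e^{i\phi}(1+\beta_L)(1+\beta_R^*)\big].
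$$

For $s<1$ its minimum lies at $1+\beta_L=1+\beta_R^*=(1+se^{-i\phi})/N$, where $N=1-s^2+2t\Psi(s+\cos\phi)$. The minimum value is $-2nt(s+\cos\phi)/N$, whose derivative is

$$
I_B=\frac{2nt(1-s^2)\sin\phi}{[1-s^2+2t\Psi(s+\cos\phi)]^2}.\tag{8}
$$

This is the point-contact formula of Ref. [11], whose $\Phi(0)$ and $\Psi(0)$ correspond to $-(\chi_1+\chi_2)/2$ and $\Psi$.

As $s\to1$, Eq. (8) tends to zero at every fixed $|\phi|<\pi$, while its maximum diverges. For $s>1$ the truncated energy is unbounded below at $\phi=\pi$. An open channel therefore requires the remaining terms of Eq. (7).

## III. Current expression with the zero-bias condensate

### A. Splitting of the energy

At $\phi=0$, Eq. (2) has a real minimizer $\rho\ge\epsilon$ (Appendix A), which solves

$$
-\nabla^2\rho+(\rho^2-\epsilon^2)\rho=sK\rho.\tag{9}
$$

Following Ref. [16], we put $u=\rho v$. We use $|\nabla u|^2=\rho^2|\nabla v|^2+\nabla\rho\cdot\nabla(\rho|v|^2)$ and integrate Eq. (9) against $\rho(|v|^2-1)$. This gives the identity

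$$
\mathcal F[v]\equiv\mathcal E[\rho v]-\mathcal E[\rho]=\mathcal D[v]+\frac12\int\rho^4(1-|v|^2)^2,\tag{10}
$$

where

$$
\mathcal D[v]=\int\rho^2|\nabla v|^2+\frac s2\iint k(\mathbf x,\mathbf x')\rho(\mathbf x)\rho(\mathbf x')|v(\mathbf x)-v(\mathbf x')|^2 .
$$

Hence $E(\phi)=\inf\mathcal F[v]$ over $v\to e^{i\theta_\alpha}$. Projecting $v$ onto the unit disk raises no term, so we may assume $|v|\le1$.

### B. From the energy to the current

An estimate of the energy cannot in general be differentiated, but here it can. Let $h$ be real, tending to 1 at infinity in $L$ and to 0 in $R$. The map $v\mapsto ve^{i\delta h}$ shifts $\phi$ by $\delta$. For $|v|\le1$, direct differentiation gives $\partial_\delta^2\mathcal F[ve^{i\delta h}]\le2\mathcal D[h]$.

An infimum of concave functions is concave, so $E(\phi)-\mathcal D[h]\phi^2$ is concave. For every $\delta>0$ it follows that

$$
\frac{E(\phi+\delta)-E(\phi)}\delta-\mathcal D[h]\delta\le E'(\phi)\le\frac{E(\phi)-E(\phi-\delta)}\delta+\mathcal D[h]\delta.\tag{11}
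$$

As a first application, take $\delta=2\pi$, which gives $|E'|\le2\pi\mathcal D[h]$. Appendix A shows that $\rho\le\epsilon+6/r$ for $r\ge2$. Choose $h=1/2$ for $r\le2$, and $|dh/dr|\propto(\epsilon r+6)^{-2}$ outside. Then $\mathcal D[h]\le4\pi\epsilon(\epsilon+3)$, and

$$
I_c\le\frac{4\pi^2n}{M}(a+3\xi).\tag{12}
$$

This bound holds for every coupling and every $a/\xi$. The divergence of Eq. (8) is therefore caused by the truncation.

### C. Reduction to a single amplitude

We now let $\epsilon\to0$. The strength $s$ may depend on $\epsilon$ in any way, provided that $\liminf s\ge1$. This includes an approach to the threshold from below at any rate. Fixed $s<1$ is treated in Sec. IV C.

Let $X$ be the unique positive root of

$$
(1-s)X+\lambda X^3=4\pi A\epsilon,\tag{13}
$$

and define

$$
Q_\alpha=\frac{A_\alpha X}{\sqrt{1+2A_\alpha^2X^2\ln(1/\epsilon)}},\qquad Q=Q_L+Q_R,\qquad\nu=\frac{\lambda X^4}{4\pi\epsilon Q}.\tag{14}
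$$

These quantities have a simple meaning. Near threshold, the contact accumulates a cloud $\rho\simeq Xw$. Its $1/r$ tail is reduced logarithmically by the repulsion and meets the bulk as $\rho\simeq\epsilon+Q_\alpha/r$.

Under a bias, $v$ is nearly a constant $\zeta$ across the cloud. It turns toward $e^{i\theta_\alpha}$ at distances $r\sim Q_\alpha/\epsilon$, with stiffness

$$
4\pi\Big[\int_0^\infty\frac{dr}{(\epsilon r+Q_\alpha)^2}\Big]^{-1}=4\pi\epsilon Q_\alpha.
$$

Appendix B proves that this picture is asymptotically exact. Uniformly in $\phi$,

$$
\frac{E(\phi)}{4\pi\epsilon Q}=\min_{\zeta\in\mathbb C}\Big[\sum_\alpha\frac{Q_\alpha}Q|\zeta-e^{i\theta_\alpha}|^2+\frac\nu2(1-|\zeta|^2)^2\Big]+o(1).\tag{15}
$$

It also provides a function $h$ with $\mathcal D[h]=O(\epsilon Q)$.

## IV. Results

Set $y=|\zeta|$ and $D=|Q_L+Q_Re^{i\phi}|/Q$. After optimizing the phase of $\zeta$, the bracket in Eq. (15) becomes $1+y^2-2yD+\nu(1-y^2)^2/2$. For $D>0$ it is minimized by the unique positive root of

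$$
(1-\nu)y+\nu y^3=D,\tag{16}
$$

which lies in $[D,1]$. The $\phi$ derivative of the minimum is $-2y\,dD/d\phi$. Equation (3) then gives

$$
\boxed{\,I(\phi)=\frac{4\pi n\xi}{M}\Bigg[\frac{y\,Q_LQ_R\sin\phi}{\sqrt{Q_L^2+Q_R^2+2Q_LQ_R\cos\phi}}+o(Q)\Bigg].}\tag{17}
$$

Equation (17), with Eqs. (13), (14), and (16), is our main result. It holds uniformly on closed subintervals of $(-\pi,\pi)$. The supremum of its leading term gives $I_c$ with a relative error that tends to zero.

To justify the differentiation, take any subsequence on which $Q_L/Q$ converges and $\nu$ converges in $[0,\infty]$. The root $y$ is continuous in $(\nu,D)\in[0,\infty]\times(0,1]$, with $y=1$ at $\nu=\infty$. Hence Eq. (15) has a uniform limit $e(\phi)$, which is Lipschitz and is continuously differentiable on $(-\pi,\pi)$.

Now divide Eq. (11) by $4\pi\epsilon Q$, and let first $\epsilon\to0$ and then $\delta\to0$. This gives locally uniform convergence of $E'/(4\pi\epsilon Q)$ to $e'$. It also gives $\limsup\,\sup_\phi|E'|/(4\pi\epsilon Q)\le\sup|e'|$, so the critical currents converge. Finally, $\sup|e'|>0$, because $y\ge D$ and $Q_L/Q_R$ lies between 1 and $A_L/A_R$.

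### A. Open channel case

Suppose that $|1-s|\ll\epsilon^{2/3}$. Then $\lambda X^3\simeq4\pi A\epsilon$, $Q_\alpha\simeq A_\alpha X$, and $\nu\to1$, so that $y\simeq D^{1/3}$. Using Eq. (6), we obtain

$$
I\simeq\frac{2\pi n}{M}(b\xi^2)^{1/3}\frac{\sqrt{\mathcal T}\sin\phi}{(1+\sqrt{\mathcal T}\cos\phi)^{1/3}},\qquad
b=\frac{4\pi a(A_L^2+A_R^2)^2}{\lambda}.\tag{18}
$$

The shape of the curve depends on the contact only through $\mathcal T$. Equation (18) is the BEC counterpart of the superconducting relation $I\propto\mathcal T\sin\phi/\sqrt{1-\mathcal T\sin^2(\phi/2)}$ [2]. The length $b$ is the two-reservoir version of the impurity range introduced in Ref. [14].

At perfect transmission,

$$
I\propto\sin\frac\phi2\,\cos^{1/3}\frac\phi2,\qquad I_c\simeq2^{1/3}\sqrt3\,\pi\,\frac nM(b\xi^2)^{1/3}.\tag{19}
$$

The maximum of this curve lies at $\phi=2\pi/3$.

As an example, take the contact of Sec. II C with $f$ uniform in a ball of radius $a$. The threshold is at $t=5\pi a/(3M)$. Here $w/A_\alpha$ equals $(3-r^2)/2$ for $r<1$ and $1/r$ for $r>1$, which gives $b=1155a/1006$.

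### B. Strong coupling case

For $s-1\gg\epsilon^{2/3}$ we have $\nu\to\infty$ and $y\to1$. Equation (17) then takes the familiar form of two sinusoidal junctions in series [19], with critical currents $4\pi n\xi Q_\alpha/M$.

If in addition $(s-1)\ln(1/\epsilon)\to\infty$, the logarithm dominates Eq. (14). Both $Q_\alpha$ approach the same value, and

$$
I\simeq\frac{4\pi n\xi}{M\sqrt{2\ln(\xi/a)}}\sin\frac\phi2,\qquad|\phi|<\pi.\tag{20}
$$

In particular, Eq. (20) holds for every fixed $s>1$. The strength, shape, and asymmetry of the contact have all dropped out. The phase dependence is that of a ballistic superconducting contact [1], although no Andreev state is involved.

This is also the largest critical current that a given contact can reach as $s$ is varied. Indeed, the fraction in Eq. (17) never exceeds $\min_\alpha Q_\alpha\le[2\ln(1/\epsilon)]^{-1/2}$.

### C. Weak coupling case

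For fixed $s<1$, write $u=\epsilon(u_0+\eta)$ with $u_0=e^{i\theta_\alpha}$. The interaction term in $\mathcal E/\epsilon^2$ is nonnegative, and it tends to zero for each smooth, compactly supported $\eta$. Such functions are dense. The minimum of $\mathcal E/\epsilon^2$ therefore tends to that of the remaining quadratic functional, which is $-\langle u_0,sK(1-s\Gamma K)^{-1}u_0\rangle$.

Moreover, $\mathcal E[\rho]\le\mathcal E[\epsilon]$ implies $\|\nabla\rho\|=O(\epsilon)$, so $\mathcal D[1_L]=O(\epsilon^2)$. Equation (11) again permits differentiation, and

$$
I\simeq\frac{4\pi n\ell}{M}\sin\phi,\qquad\ell=\frac a{4\pi}\langle1_L,sK(1-s\Gamma K)^{-1}1_R\rangle.\tag{21}
$$

As $s\to1$, $\ell\simeq4\pi aA_LA_R/(1-s)$, which matches the $\nu\to0$ limit of Eq. (17). Together, Eqs. (17) and (21) cover all couplings.

We can now locate the range of validity of Eq. (8). For the contact of Sec. II C, $\ell=Mt/[2\pi(1-s^2)]$ and $t\Psi=O(\epsilon)$. Equation (8) thus gives the correct leading current when $1-s\gg\epsilon^{2/3}$, and it fails once $1-s\sim\epsilon^{2/3}$. Its own strong departure from a sine requires $1-s\lesssim\epsilon$. For a small contact, that region is governed by Eq. (18).

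The truncation also affects the harmonics at arbitrarily small $t$. In the notation of Sec. II C, the fields to first order in $t$ are

$$
\eta_{L,R}=t\,(F_1\cos\phi\mp iF_2\sin\phi).
$$

The energy is stationary, so the leading effect of the cubic term in Eq. (7) is its value on these fields. The quartic term starts at $t^4$. Summing over both reservoirs, the energy missed by Eq. (8) is

$$
4n\mu t^3\Big[\cos\phi\int F_1F_2^2-J\cos^3\phi\Big]+O(t^4),\qquad J=\int F_1(F_2^2-F_1^2).
$$

Here $J>0$ for every $a/\xi$, since $F_2>F_1>0$. This term adds $3n\mu Jt^3$ to the coefficient of $\sin3\phi$ in the current, while expanding Eq. (8) gives $6n\Psi^2t^3$.

For $a\ll\xi$, we have $F_2\to M/(2\pi r)$ and $F_1\to F_2e^{-\kappa r}$, with $\kappa=2\sqrt{M\mu}$. The region $r\lesssim a$ contributes a vanishing fraction of $J$. Hence

$$
\Psi^2\to\frac{M^3\mu}{4\pi^2},\qquad J\to\frac{M^3}{2\pi^2}\int_0^\infty\frac{e^{-\kappa r}-e^{-3\kappa r}}r\,dr=\frac{M^3\ln3}{2\pi^2}.
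$$

The leading third harmonic of a point contact is therefore

$$
6(1+\ln3)\,n\Psi^2t^3\sin3\phi.\tag{22}
$$

Equation (8) is exact through order $t^2$, but it underestimates the third harmonic by a cutoff-independent factor of about 2.1.

## V. Discussions

We have obtained the current-phase relation of a small BEC point contact from the tunnel limit to saturation. Near and above threshold, the current is controlled by the condensate that accumulates at the contact. The repulsion limits the size of this cloud, an effect that a quadratic reservoir Hamiltonian cannot describe.

The three regimes can be told apart without measuring the phase. At fixed contact parameters, $I_c$ scales as $n$ below threshold and as $n^{2/3}g^{-1/3}$ at threshold. Above threshold it scales as $n^{1/2}g^{-1/2}$, up to the logarithm. These laws could be tested with current-biased junctions [4,5], provided that the contact is smaller than the healing length.

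The results concern the zero-temperature ground state at leading order in $g$. As in the impurity problem [15], we expect this order to be adequate for a dilute gas whose scattering length is much smaller than $a$. Thermal currents and metastable branches are not included.

We have proved that the error in Eq. (17) vanishes, but we have not determined its rate. The approach to Eq. (20) should be expected to be slow, since it is controlled by a logarithm. The proof uses a tunneling amplitude of one sign and of finite range, so it does not cover frustrated contacts or planar junctions.

## Appendix A: Zero-bias condensate

We write $\rho=\epsilon+\sigma$. Positive constants $c$ and $C$ may change from line to line and do not depend on $\epsilon$. We use the maximum principle and interior elliptic estimates in their standard forms [20].

### 1. Existence

Replacing $u$ by $\max(|u|,\epsilon)$ raises no term of Eq. (2). It therefore suffices to minimize, over $\sigma\ge0$,

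$$
\mathcal J[\sigma]=\mathcal E[\epsilon+\sigma]-\mathcal E[\epsilon]
=\|\nabla\sigma\|^2-s\langle\sigma,K\sigma\rangle-2s\epsilon\langle1,K\sigma\rangle+\int\Big(\frac{\sigma^4}2+2\epsilon\sigma^3+2\epsilon^2\sigma^2\Big).\tag{A1}
$$

The quartic term dominates the tunneling terms at large $\sigma$, and the tunneling terms are weakly continuous. Hence a minimizer exists. It solves

$$
-\nabla^2\sigma+\sigma^3+3\epsilon\sigma^2+2\epsilon^2\sigma=sK\rho.\tag{A2}
$$

The maximum principle gives $0\le\sigma\le s\Gamma K\rho$. Thus $\sigma$ is bounded and continuously differentiable. Because of the term $2\epsilon^2\sigma$, both $\sigma$ and its gradient decay exponentially. This justifies the integration by parts in Eq. (10).

### 2. Outside the contact

For $r>1$ the right side of Eq. (A2) vanishes. The nonlinearity is increasing, so the comparison principle applies.

Let $|\mathbf x_0|=2$. In the unit ball around $\mathbf x_0$, the function $\sigma_0=\sqrt8/(1-|\mathbf x-\mathbf x_0|^2)$ satisfies $\nabla^2\sigma_0\le\sigma_0^3$ and diverges at the boundary. Hence $\sigma(\mathbf x_0)\le\sqrt8$, which is the Keller-Osserman argument [17]. Comparison with $6/r$ then gives $r\sigma\le6$ for all $r\ge2$.

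For a sharper estimate, suppose that $q_-\le r\sigma\le q_+$ on a sphere $r=r_0\ge2$ in one reservoir, with $0<q_-\le6$. Define

$$
Z_q(r)=\big[q^{-2}+2\ln(r/r_0)\big]^{-1/2},\qquad P(r)=9\sqrt{\epsilon r}+2\epsilon r .
$$

We claim that for $r\ge r_0$,

$$
Z_{q_-}e^{-P}\le r\sigma\le\sqrt{1+3q_+^2}\;Z_{q_+}.\tag{A3}
$$

For a radial function $W(r)/r$, Eq. (A2) reads

$$
W''=W\Big(\frac{W^2}{r^2}+\frac{3\epsilon W}r+2\epsilon^2\Big).
$$

We have $Z_q'=-Z_q^3/r$ and $Z_q''=Z_q^3(1+3Z_q^2)/r^2$. The upper function in Eq. (A3) therefore obeys $W''\le W^3/r^2$ and is a supersolution.

For the lower function, $Z_q'<0$ and $P''<0$ give $W''\ge W(Z_{q_-}^2/r^2+P'^2)$. Since $P'^2\ge18\epsilon/r+2\epsilon^2$ and $W\le Z_{q_-}\le6$, it is a subsolution. This proves Eq. (A3).

### 3. Near the contact for $s\to1$

Equation (13) gives $X\to0$ and $\epsilon/X\to0$. Put $S=\epsilon X+X^4$, so that $\epsilon^2=o(S)$ and $S=o(X^2)$. Define

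$$
V(Y)=(1-s)Y^2+\frac\lambda2Y^4-8\pi A\epsilon Y .
$$

By Eq. (13),

$$
V(zX)-V(X)=4\pi A\epsilon X(z-1)^2+\frac\lambda2X^4(z^2-1)^2.\tag{A4}
$$

For an upper bound, insert $Xwe^{-\epsilon r}$ into Eq. (A1). Equation (4) gives

$$
\|\nabla(we^{-\epsilon r})\|^2=\langle we^{-2\epsilon r},Kw\rangle+\epsilon^2\|we^{-\epsilon r}\|^2=1+O(\epsilon).
$$

Consequently

$$
\mathcal J[\sigma]\le V(X)+O\big(\epsilon X^2+\epsilon X^3\ln(1/\epsilon)\big)=V(X)+o(S),\tag{A5}
$$

where we used $\epsilon^{1/3}X^3\le S$.

For a lower bound, decompose the minimizer as $\sigma=zXw+\eta$ with $\langle\nabla w,\nabla\eta\rangle=0$. Here $zX=\langle Kw,\sigma\rangle\ge0$. Equation (5) and $|\langle1,K\eta\rangle|\le C\|\nabla\eta\|$ give

$$
\mathcal J[\sigma]\ge4\pi A\epsilon X(z^2-2sz)-\lambda X^4z^2+\frac12\int\sigma^4+c\|\nabla\eta\|^2-C\epsilon^2.\tag{A6}
$$

Hölder's inequality gives $\int\sigma^4\ge cz^4X^4$. Since $\mathcal J[\sigma]\le0$, Eq. (A6) shows first that $z$ is bounded, and then that $\|\nabla\eta\|^2=O(S)=o(X^2)$.

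Thus $\eta/X\to0$ in $L^6$. Integrating over a large fixed ball yields $\int\sigma^4\ge X^4[\lambda z^4-o(1)]$. Equations (A5) and (A6) now imply $V(zX)\le V(X)+o(S)$, so $z\to1$ by Eq. (A4).

It follows that $K\rho/X$ is bounded. The inequality $\sigma\le s\Gamma K\rho$ and interior estimates for Eq. (A2) then give

$$
\sigma\le\frac{CX}{1+r},\qquad\frac\rho X\to w\ \text{ locally uniformly}.\tag{A7}
$$

### 4. Near the contact for $s\ge s_0>1$

For a sufficiently large fixed $r_1>2$, the operator $-\nabla^2-s_0K$ on the two balls $r<r_1$ has a negative lowest Dirichlet eigenvalue $-e_0$. Its eigenfunction $\chi$ is positive, by the argument used for $w$.

The minimum $\gamma$ of $\rho/\chi$ is attained at an interior point $\mathbf x_0$. The function $\rho-\gamma\chi$ is nonnegative and vanishes there. Since $k\ge0$,

$$
-\nabla^2(\rho-\gamma\chi)\ge e_0\gamma\chi-\rho^3 .
$$

At $\mathbf x_0$ the right side equals $\rho(e_0-\rho^2)$. A positive value would contradict the minimum principle, so $\gamma\ge\sqrt{e_0}/\max\chi$. Therefore

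$$
\rho\ge c\quad\text{for } r\le2,\ \text{uniformly in } s\ge s_0.\tag{A8}
$$

### 5. Matching to the bulk

Set $r_\alpha=Q_\alpha/\epsilon$. In both cases above, Eq. (14) gives $Q_\alpha\to0$ and $r_\alpha\to\infty$. We show that

$$
\rho\ge\frac{cQ}{1+r}\quad\text{for } r\le r_\alpha,\tag{A9}
$$

and that, for each fixed $0<\delta<1$,

$$
\rho=\Big(\epsilon+\frac{Q_\alpha}r\Big)[1+o(1)]\quad\text{uniformly for }\delta r_\alpha\le r\le r_\alpha/\delta.\tag{A10}
$$

For $r\le2$, Eq. (A9) follows from Eq. (A7) or (A8). For $2\le r\le r_\alpha$, it follows from the lower bound (A3) with $r_0=2$, because $P\to0$ and $\ln(r/2)\le\ln(1/\epsilon)$.

In the shell of Eq. (A10), $P\to0$ and $\ln(r/r_0)=\ln(1/\epsilon)+\ln Q_\alpha+O(1)$ for fixed $r_0$. Since $Q_\alpha^2\ln Q_\alpha\to0$,

$$
Z_q^{-2}=q^{-2}+2\ln(1/\epsilon)+o(Q_\alpha^{-2}).
$$

If $s\to1$, Eqs. (4) and (A7) allow $q_\pm=A_\alpha X(1\pm C/r_0)$ for large fixed $r_0$. Letting $\epsilon\to0$ and then $r_0\to\infty$ in Eq. (A3) proves Eq. (A10).

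If $s\ge s_0$, then $X$ is bounded below and $Q_\alpha^{-2}\simeq2\ln(1/\epsilon)$. The lower estimate follows from Eq. (A8), with $r_0=2$ and a fixed $q_-$. For the upper estimate, we apply Eq. (A3) twice. Starting from $r\sigma\le6$ at $r=2$, it gives $r\sigma\le C/\sqrt{\ln(r_0/2)}$ at $r=r_0$. We restart there with this value as $q_+$. The prefactor $\sqrt{1+3q_+^2}$ tends to 1 as $r_0\to\infty$, which proves Eq. (A10).

## Appendix B: Derivation of the reduced energy

Put $G=4\pi\epsilon Q$. It suffices to prove Eq. (15) along a subsequence of an arbitrary sequence of parameters with $\epsilon\to0$. We may thus assume that either $s\to1$ or $s\ge s_0>1$, that the phases converge, and that $Q_\alpha/Q\to\gamma_\alpha>0$ and $\nu\to\nu_0\in[0,\infty]$. For $s\ge s_0$, necessarily $\nu_0=\infty$.

The minimum in Eq. (15) then tends to the minimum over $|\zeta|\le1$ of

$$
B(\zeta)=\sum_\alpha\gamma_\alpha|\zeta-e^{i\theta_\alpha}|^2+\frac{\nu_0}2(1-|\zeta|^2)^2 .
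$$

For $\nu_0=\infty$, the last term stands for the constraint $|\zeta|=1$.

Consider a radial function that changes by one across the shell of Eq. (A10). By the Cauchy-Schwarz inequality, its least gradient energy with weight $(\epsilon+Q_\alpha/r)^2$ is

$$
4\pi\Big[\int_{\delta r_\alpha}^{r_\alpha/\delta}\frac{dr}{(\epsilon r+Q_\alpha)^2}\Big]^{-1}=4\pi\epsilon Q_\alpha\frac{1+\delta}{1-\delta}.\tag{B1}
$$

Let $h_\alpha$ be the optimal function, equal to 1 inside the shell and to 0 outside it. The choice $h=1$ in $L$ and $h=h_R$ in $R$, with $\delta=1/2$, gives $\mathcal D[h]=O(G)$, as stated in Sec. III C.

### 1. Upper bound

Let $\zeta$ minimize $B$, and take $v=e^{i\theta_\alpha}+(\zeta-e^{i\theta_\alpha})h_\alpha$. The tunneling term of $\mathcal F$ vanishes, and the gradient term is given by Eqs. (A10) and (B1).

In the shells, $\rho=O(\epsilon)$ at fixed $\delta$. The quartic term there is $O(\epsilon^4r_\alpha^3)=O(\epsilon Q^3)=o(G)$.

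Inside the shells, the quartic term vanishes if $\nu_0=\infty$. Otherwise $s\to1$, and Eq. (A7) with dominated convergence gives $\int_{r<\delta r_\alpha}\rho^4=\lambda X^4[1+o(1)]$. The background $\epsilon$ is negligible in this integral because $\epsilon Q^3=o(X^4)$.

Letting $\epsilon\to0$ and then $\delta\to0$, we obtain $\limsup E/G\le\min B$.

### 2. Lower bound

Choose $v$ with $|v|\le1$ and $\mathcal F[v]\le E+o(G)=O(G)$. By Eq. (A9), for every fixed $r_0$,

$$
\int_{r<r_0}|\nabla v|^2+\iint k\,|v(\mathbf x)-v(\mathbf x')|^2=O(G/Q^2)=O(\epsilon/Q)\to0 .
$$

By the Poincaré inequality, a subsequence of $v$ converges locally in $H^1$ to a constant in each reservoir. The second term forces the two constants to have a common value $\zeta$.

If $s\to1$, we restrict the quartic term to $r<r_0$, use Eq. (A7), and let $r_0\to\infty$. This gives

$$
\liminf\frac1{2G}\int\rho^4(1-|v|^2)^2\ge\frac{\nu_0}2(1-|\zeta|^2)^2,\tag{B2}
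$$

and in particular $|\zeta|=1$ if $\nu_0=\infty$. If $s\ge s_0$, Eq. (A8) and $G\to0$ force $|\zeta|=1$, so Eq. (B2) holds again.

It remains to bound the gradient term. Let $\bar v_\alpha(r)$ be the spherical average of $v$ in reservoir $\alpha$, so that $\bar v_\alpha(2)\to\zeta$. The Cauchy-Schwarz inequality and Eq. (A9) give

$$
|\bar v_\alpha(\delta r_\alpha)-\bar v_\alpha(2)|^2\le\frac{C\delta r_\alpha}{Q^2}\int\rho^2|\nabla v|^2\le C\delta .
$$

Similarly, $\rho\ge\epsilon$ gives

$$
|\bar v_\alpha(r_\alpha/\delta)-e^{i\theta_\alpha}|^2\le\frac{C\delta}{\epsilon^2r_\alpha}\int\rho^2|\nabla v|^2\le C\delta .
$$

These constants do not depend on $\delta$. Spherical averaging cannot raise a gradient energy with a radial weight. Equations (A10) and (B1) therefore yield

$$
\liminf\frac1G\int\rho^2|\nabla v|^2\ge\sum_\alpha\gamma_\alpha|\zeta-e^{i\theta_\alpha}|^2-C\sqrt\delta .
$$

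Adding Eq. (B2) and letting $\delta\to0$ gives $\liminf E/G\ge B(\zeta)\ge\min B$. This completes the proof of Eq. (15).
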